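\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\St}{{\mathrm S}}
\newcommand{\LP}{{\mathrm{LP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A Sharp Criterion for Spectral Homogeneity]{A Sharp Criterion for Spectral Homogeneity of Limit-Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which rates of periodic approximation force the spectrum of a limit-periodic Schr\"odinger operator to be homogeneous in the sense of Carleson. The criterion is a growth condition on the solutions of a scalar differential equation, and it also implies purely absolutely continuous spectrum. If the $T_n$-periodic approximants have errors $\eps_n=O(T_{n+1}^{-2-\gamma})$, it reduces to the divergence of $\sum T_n^{-1}\log(1/\eps_n)$. In particular, the superexponential Pastur--Tkachenko condition may be replaced by a subexponential one, however large the potential. At small coupling, the threshold is the convergence of $\sum T_{n+1}^4\eps_n^2$.
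\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operators
\[
H_V\psi=-\psi''+V\psi
\]
on $L^2(\R)$ whose real potential $V$ is a limit of periodic functions. We ask how quickly the periodic approximants must converge for the spectrum to remain uniformly thick. The following definitions make the question precise.

\begin{defi}
A \emph{rate} $(T,\eps)$ consists of periods $T_n>0$ with $T_{n+1}/T_n\in\{2,3,\dots\}$ and a nonincreasing sequence of errors $\eps_n>0$ tending to zero, $n\ge1$. We write $V\in\LP(T,\eps)$ if there are real $T_n$-periodic $V_n\in L^2_{\rm loc}(\R)$ with $\|V-V_n\|_\St=O(\eps_n)$, where
\[
\|f\|_\St=\sup_{x\in\R}\Big(\int_x^{x+1}|f(t)|^2\,dt\Big)^{1/2}
\]
is the Stepanov norm.
\end{defi}

\begin{defi}
Put $B_\delta(E)=(E-\delta,E+\delta)$. A set $\Sigma\subseteq\R$ is $\tau$-\emph{homogeneous} if, for some $\delta_0>0$, we have $|B_\delta(E)\cap\Sigma|\ge\tau\delta$ whenever $E\in\Sigma$ and $0<\delta\le\delta_0$. It is \emph{homogeneous} if this holds for some $\tau>0$.
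\end{defi}

Homogeneity is a standard hypothesis in the inverse theory of reflectionless operators \cite{SY}. It fails for generic limit-periodic potentials, whose spectra have measure zero \cite{Av,DFL}; see \cite{DF} for a survey. Building on \cite{F}, Fillman and Lukic \cite{FL} proved $\tau$-homogeneity for every $\tau<1$ under the condition of Pastur and Tkachenko \cite{PT},
\begin{equation}\label{eq:pt}
\|V-V_n\|_\St=o(e^{-bT_{n+1}})\quad\text{for every }b>0 .
\end{equation}
The strongest later result known to us is due to Gomez Solis \cite{GS1}. It gives homogeneity and purely absolutely continuous spectrum for Jacobi matrices with errors $o(T_{n+1}^{-3}e^{-bT_n})$, provided $b$ exceeds a constant determined by the size of the coefficients. A similar condition, with $T_{n+1}^{-2}$ in place of $T_{n+1}^{-3}$, is used in \cite{GS2} to prove ballistic transport in the continuum. In these works, the exponential factor offsets an a priori bound on the transfer matrices over one period.

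We give a condition on the rate that is both necessary and sufficient.

\begin{defi}
Given a rate, let $P(\eta)=\min\{T_n:\eps_n\le\eta\}$ be the period needed to reach accuracy $\eta>0$. The rate is \emph{admissible} if every positive, locally Lipschitz solution of
\begin{equation}\label{eq:ode}
\eta\,\lambda'(\eta)=\frac{\lambda(\eta)}{2\,\phi\big(P(\eta)\lambda(\eta)\big)},\qquad \phi(\xi)=(1+\xi^4)^{1/4},
\end{equation}
satisfies $\lambda(\eta)=O(\sqrt\eta)$ as $\eta\downarrow0$.
\end{defi}

One should think of $\lambda(\eta)$ as the largest Lyapunov exponent at distance $\eta$ from the spectrum. Its initial value reflects the size of the potential.

\begin{theorem}\label{t:main}
Let $(T,\eps)$ be a rate.
\begin{enumerate}[\rm(a)]
\item If the rate is admissible and $V\in\LP(T,\eps)$, then $\sigma(H_V)$ is $\tau$-homogeneous for every $\tau\in(0,1)$, and $H_V$ has purely absolutely continuous spectrum.
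\item If the rate is not admissible, there are a continuous $V$ and continuous $T_n$-periodic $V_n$ with $\|V-V_n\|_\infty\le\eps_n$ such that $\sigma(H_V)$ is not homogeneous.
\end{enumerate}
\end{theorem}

Admissibility can usually be read off from a series. Put
\[
R_n=\sum_{j\ge n}T_{j+1}^4\eps_j^2\in(0,\infty].
\]
We show in Lemma~\ref{l:series} that
\begin{equation}\label{eq:series}
\sum_n\frac{\log_+(1/R_n)}{T_n}=\infty
\ \Longrightarrow\ \text{admissible}\ \Longrightarrow\
\sum_n\frac{\log(1/\eps_n)}{T_n}=\infty\ \text{ and }\ R_1<\infty .
\end{equation}

\begin{coro}\label{c:beurling}
Suppose that $\eps_n=O(T_{n+1}^{-2-\gamma})$ for some $\gamma>0$. Then $\sigma(H_V)$ is homogeneous for every $V\in\LP(T,\eps)$ if and only if
\[
\sum_n\frac{\log(1/\eps_n)}{T_n}=\infty .
\]
\end{coro}

\begin{proof}
Choose $a\in(0,2)$ with $(2+\gamma)(2-a)>4$. Then $\sum_jT_{j+1}^4\eps_j^{2-a}<\infty$, so $R_n=O(\eps_n^a)$. Now apply \eqref{eq:series} and Theorem~\ref{t:main}.
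\end{proof}

\begin{coro}\label{c:subexp}
For any periods, the conclusions of Theorem~\ref{t:main}{\rm(a)} hold if
\[
\|V-V_n\|_\St=O\big(T_{n+1}^{-2}e^{-T_n/n}\big).
\]
In particular, they hold if $\|V-V_n\|_\St=O(T_{n+1}^{-2}e^{-bT_n})$ for a single $b>0$.
\end{coro}

\begin{proof}
Since $T_n/n$ grows at least geometrically, $R_n=O(e^{-2T_n/n})$. The first series in \eqref{eq:series} therefore diverges.
\end{proof}

\noindent\textit{Remark.} Corollary~\ref{c:subexp} contains the main theorem of \cite{FL}, since repeated periods may be discarded in \eqref{eq:pt}. Its Jacobi version (Section~\ref{sec:discrete}) contains that of \cite{GS1}. Neither factor in the bound has much room to spare. For $T_n=2^n$, the errors $e^{-T_n/n^{1+\gamma}}$ are not admissible for any $\gamma>0$. For sufficiently rapidly growing periods, neither are the errors $T_{n+1}^{-2+\gamma}e^{-bT_n}$, since then $R_1=\infty$. We stress that Theorem~\ref{t:main}(b) is about homogeneity; we do not determine the optimal rate for absolute continuity alone.
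\bigskip

The logarithmic series is needed only to handle large potentials. At small coupling, the other condition in \eqref{eq:series} is the exact threshold.

\begin{theorem}\label{t:small}
If $R_1<\infty$ and $V\in\LP(T,\eps)$, then the conclusions of Theorem~\ref{t:main}{\rm(a)} hold for $H_{tV}$ for all sufficiently small real $t$. If $R_1=\infty$, the potential in Theorem~\ref{t:main}{\rm(b)} may be chosen with $\|V\|_\infty$ arbitrarily small.
\end{theorem}

The series in Corollary~\ref{c:beurling} has the form of Beurling's quasi-analyticity condition \cite[Chapter~VII]{Ko}. The relation between Theorems~\ref{t:main} and~\ref{t:small} recalls Yoccoz's theory of analytic circle diffeomorphisms \cite{Yo}, in which the local condition is a series and the global one is a recursion. These are only analogies, but several ideas in the proof do come from earlier work. The summation of the measure lost between successive approximants is taken from \cite{F,FL}. Counting gaps by H\"older continuity of the density of states is familiar from the quasi-periodic setting \cite{LYZZ}. Absolute continuity is deduced from a theorem of Poltoratski and Remling \cite{PR}, as in \cite{GS1}. Effective masses were studied through the quasimomentum map in \cite{KK}.

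The paper is arranged as follows. Section~\ref{sec:floq} treats Floquet theory with complex perturbations. In Section~\ref{sec:mass}, we introduce a global version of the effective mass and show that it is stable to second order. Section~\ref{sec:conv} passes to the limiting operator, and Section~\ref{sec:rates} analyzes \eqref{eq:ode}. The positive results are proved in Section~\ref{sec:suff} and the negative ones in Section~\ref{sec:nec}. Section~\ref{sec:discrete} covers Jacobi matrices. Unless we indicate otherwise, $c$ and $C$ are positive universal constants that may change from line to line. Numbered constants are universal and fixed.

\section{Floquet Theory for Complex Periodic Potentials}\label{sec:floq}

We begin with a perturbation bound that is uniform in the energy. Here $\|\cdot\|$ is the norm of $L^2(\R)$.

\begin{lemma}\label{l:rel}
For each $Q>0$ there is $A\ge1$ such that
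\[
\|W\psi\|\le A\|W\|_\St\big(\|\psi\|+\|(H_U-z)\psi\|\big)
\]
for all $z\in\C$, all $\psi\in H^2(\R)$, and all complex $U,W$ with $\|U\|_\St\le Q+3$.
\end{lemma}

\begin{proof}
Let $R=64(Q+3)^2$, and choose $z'=z\pm iR$ with $|\Im z'|\ge R$. Put $f=-\psi''-z'\psi$ and $\kappa=\sqrt{-z'}$, with $\Re\kappa>0$. Then $\psi=k*f$, where $k(x)=e^{-\kappa|x|}/(2\kappa)$. Since $|\kappa|^2\ge R$ and $2|\kappa|\Re\kappa\ge R$,
\[
\sum_{l\in\Z}\ \sup_{|x-l|\le1}|k(x)|\le\frac1{2|\kappa|}\Big(3+\frac2{\Re\kappa}\Big)\le4R^{-1/2}.
\]
Young's inequality for sequences gives $\sum_j\sup_{[j,j+1]}|\psi|^2\le16R^{-1}\|f\|^2$. Hence $\|W\psi\|\le4R^{-1/2}\|W\|_\St\|f\|$. In particular $\|U\psi\|\le\|f\|/2$, so $\|f\|\le2\|(H_U-z)\psi\|+2R\|\psi\|$. Take $A=8R^{1/2}$.
\end{proof}

Fix $Q$ and $A$. Through Section~\ref{sec:conv}, $V$ denotes a real potential with $\|V\|_\St\le Q$. If $V'$ is another one, Lemma~\ref{l:rel} and Weyl's criterion bound the Hausdorff distance between the spectra:
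\begin{equation}\label{eq:haus}
d_{\rm H}\big(\sigma(H_V),\sigma(H_{V'})\big)\le A\|V-V'\|_\St .
\end{equation}

Let $U$ be complex and $T$-periodic, with discriminant $\Delta(z;U)$, the trace of the monodromy matrix. This is a nonconstant entire function of $z$ that depends holomorphically on $U$ and is unchanged when $U$ is translated. It satisfies
\begin{equation}\label{eq:growth}
|\Delta(z;U)|\le C(T,\|U\|_\St)\,e^{T|\Im\sqrt z|};
\end{equation}
see \cite{Ea} for this and the other standard facts about Hill's equation used below. Write
\[
\Delta=2\cosh(Tw),\qquad L=\Re w\ge0 .
\]
Then $L(z;U)$ is the Lyapunov exponent, and the same $w$ serves for every multiple of $T$. We have $L=0$ exactly on the spectrum $\{\Delta\in[-2,2]\}$. Elsewhere $L$ is locally the real part of a holomorphic function of $(z,U)$. Moreover,
\begin{equation}\label{eq:thouless}
L(z;U)=\frac1{\pi T}\int_0^\pi\log|\Delta(z;U)-2\cos\theta|\,d\theta .
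\end{equation}
By \eqref{eq:growth}, each function $\Delta-2\cos\theta$ has a Hadamard product of genus zero.

For real $V$, the spectrum $\Sigma$ is a union of bands, on each of which $\Delta$ runs monotonically through $[-2,2]$. Neighboring bands may touch. Differentiating \eqref{eq:thouless} gives
\begin{equation}\label{eq:poisson}
\partial_\eta L(E+i\eta)=\int\frac{\eta\,d\nu(t)}{(t-E)^2+\eta^2},
\end{equation}
where the density of states $\nu$ gives mass $1/T$ to each band and has a continuous density inside it. Thus $L(\bar z)=L(z)$, and $L$ increases with $|\Im z|$. Both $L$ and $\partial_\eta L$ are positive harmonic functions in the upper half-plane. We will often use Harnack's inequality for such a function $f$, in the form
\begin{equation}\label{eq:harnack}
|\nabla\log f(E+i\eta)|\le1/\eta .
\end{equation}

\begin{lemma}\label{l:zeros}
Let $V$ and $U$ be $T$-periodic, with $U$ complex and $\|U\|_\St\le Q+3$. If $\Delta(z;U)=2\cos\theta$ with $\theta$ real, there is $E\in\R$ with $\Delta(E;V)=2\cos\theta$ and $|z-E|\le A\|U-V\|_\St$.
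\end{lemma}

\begin{proof}
Take a nonzero solution of $H_U\psi=z\psi$ with $\psi(\cdot+T)=e^{i\theta}\psi$. Apply Lemma~\ref{l:rel}, with $W=U-V$, to smooth cutoffs of $\psi$ to longer and longer intervals. In the limit,
\[
\|(H_V-z)\psi\|_{L^2(0,T)}=\|W\psi\|_{L^2(0,T)}\le A\|W\|_\St\|\psi\|_{L^2(0,T)} .
\]
With this boundary condition, $H_V$ is self-adjoint on $L^2(0,T)$, and its eigenvalues are the roots of $\Delta(\cdot\,;V)=2\cos\theta$.
\end{proof}

\begin{lemma}\label{l:compare}
Let $V$ and $U$ be $T$-periodic, with $U$ complex and $0<\delta:=A\|U-V\|_\St\le1$.
\begin{enumerate}[\rm(a)]
\item If $R:=\min(\Im z,3)/\delta>1$, then the ratios $L(z;U)/L(z;V)$ and $\partial_\eta L(z;U)/\partial_\eta L(z;V)$ lie between $\frac{R-1}{R+1}$ and $\frac{R+1}{R-1}$.
\item If $h\ge\max(\delta,|\Im z|)$, then $L(z;U)\le2L(\Re z+3ih;V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $U_t=V+t(U-V)$ for complex $|t|<R$. By Lemma~\ref{l:zeros}, the spectrum of $U_t$ lies in the strip of half-width $|t|\delta<\Im z$ around $\R$. Hence $L(z;U_t)$ and $\partial_\eta L(z;U_t)$ are harmonic in $t$. Both are positive, the second by \eqref{eq:thouless} and the Hadamard product. Apply Harnack's inequality in the disk $|t|<R$.

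(b) Every point $z'$ of the spectrum of $U$ has $|\Im z'|\le h$, so $|z-z'|\le|\Re z+3ih-z'|$. By \eqref{eq:thouless} and the Hadamard product, $L(z;U)\le L(\Re z+3ih;U)$. Now use (a), with $R\ge3$.
\end{proof}

The next estimate replaces the a priori bound on transfer matrices. It says that a large Lyapunov exponent must decrease at a definite speed as the energy approaches the spectrum.

\begin{lemma}\label{l:descent}
If $V$ is $T$-periodic, $E\in\sigma(H_V)$, and $\eta>0$, then
\[
\eta\,\partial_\eta L(E+i\eta)\ge c\min\big(L(E+i\eta),\,1/T\big).
\]
\end{lemma}

\begin{proof}
Let $J=[E-\eta,E+\eta]$. By \eqref{eq:poisson}, the left side is at least $\nu(J)/2$. If $J$ contains a band, then $\nu(J)\ge1/T$. Otherwise, a band through $E$ contains one half of $J$. For $t$ inside that half, \eqref{eq:harnack} shows that $L(t+iy)/y$ is nonincreasing in $y$. Together with $L(t)=0$ and \eqref{eq:poisson}, this gives
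\[
\pi\frac{d\nu}{dt}(t)=\lim_{y\downarrow0}\frac{L(t+iy)}{y}\ge\frac{L(t+i\eta)}{\eta}\ge\frac{L(E+i\eta)}{e\eta}.
\]
Hence $\nu(J)\ge L(E+i\eta)/(\pi e)$.
\end{proof}

\section{Stability of the Effective Mass}\label{sec:mass}

Define a function $g$ on $\C$ by
\[
g(2\cosh\zeta)=\frac{\dist(\zeta,i\pi\Z)}{|\sinh\zeta|},\qquad g(\pm2)=1 .
\]
It is even, and $g\ge1$ on $[-2,2]$. On the closed right half-plane it equals $|\zeta/\sinh\zeta|$ with $|\Im\zeta|\le\pi/2$, and $\zeta/\sinh\zeta$ is a holomorphic function of $2\cosh\zeta$ in a neighborhood of that half-plane. So $g$ is Lipschitz on bounded sets.

\begin{defi}
For a real $T$-periodic potential $V$, put
\[
F_T(z;V)=\frac{|\Delta'(z)|\,g(\Delta(z))}{2T^2},\qquad M_T(V)=\sup_{z\in\C}F_T(z;V).
\]
\end{defi}

At a band edge, $F_T$ is the usual effective mass. Off the spectrum,
\begin{equation}\label{eq:Fw}
F_T=|w'|\,\dist\Big(w,\frac{i\pi}T\Z\Big),\qquad L\le\dist\Big(w,\frac{i\pi}T\Z\Big)\le L+\frac{\pi}{2T}.
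\end{equation}
In this section we write $d(z)=\dist(z,\sigma(H_V))$.

\begin{lemma}\label{l:mass}
Suppose $M_T(V)\le\mu$. Then:
\begin{enumerate}[\rm(a)]
\item $M_{qT}(V)\le\mu$ for every positive integer $q$;
\item $L(z)^2\le2\mu\,d(z)$ for all $z\in\C$;
\item every band has length at least $2/(\mu T^2)$;
\item $\nu(J)\le C\sqrt{\mu|J|}$ for every interval $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:Fw} and continuity. For (b), integrate $|\nabla L^2|=2L|w'|\le2\mu$ along a segment from $z$ to a nearest point of the spectrum. For (c), note that $|\Delta'|\le2\mu T^2$ on the spectrum. If $J$ contains a point $E$ of the spectrum and $\eta=|J|$, then \eqref{eq:poisson} and \eqref{eq:harnack} give $\nu(J)\le2\eta\,\partial_\eta L(E+i\eta)\le2L(E+i\eta)$. Thus (d) follows from (b).
\end{proof}

Part (b) has a converse.

\begin{lemma}\label{l:converse}
Let $K,\mu>0$ and $r=1/(\mu T^2)$. If $L(z)^2\le K\mu\max(d(z),r)$ for all $z$, then $M_T(V)\le C_K\mu$, where $C_K$ depends only on $K$. Moreover, $M_T(V)$ is always bounded by a constant depending only on $T$ and $Q$.
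\end{lemma}

\begin{proof}
If $d(z)\le r$, then $TL\le\sqrt{2K}$, and hence $|\Delta|\le C_K$, on the disk of radius $r$ around $z$. Cauchy's estimate gives $F_T(z)\le C_K/(rT^2)=C_K\mu$. If $d=d(z)\ge r$, then $L$ is positive and harmonic on the disk of radius $d$ around $z$, so $|w'|=|\nabla L|\le2L/d$. Since $L\le\sqrt{K\mu d}$ and $1/T\le\sqrt{\mu d}$, \eqref{eq:Fw} again gives $F_T(z)\le C_K\mu$.

For the last claim, \eqref{eq:haus} gives $|\Im\sqrt z|^2\le\dist(z,[0,\infty))\le d(z)+AQ$. By \eqref{eq:growth}, the hypothesis holds with $\mu=1$ and $K=K(T,Q)$.
\end{proof}

The exponent $2$ in the next theorem is responsible for the fourth power in \eqref{eq:ode}.

\begin{theorem}\label{t:stab}
Let $V$ be $T_0$-periodic and let $T=qT_0\ge1$, with $q$ a positive integer. Let $W$ be real and $T$-periodic, with $\sum_{j=0}^{q-1}W(\cdot+jT_0)=0$. If $\mu\ge\max(1,M_{T_0}(V))$ and
\[
\alpha:=A\mu T^2\|W\|_\St\le\tfrac14,
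\]
then $M_T(V+W)\le\mu(1+C_1\alpha^2)$.
\end{theorem}

\begin{proof}
We may assume $W\ne0$. Put $r=1/(\mu T^2)\le1$. Let $\Delta(z,t)$ and $L(z,t)$ be the discriminant, for the period $T$, and the Lyapunov exponent of $V+tW/(A\|W\|_\St)$. The potential $V+W$ corresponds to $t=\alpha r$.

The derivative $\partial_t\Delta(z,0)$ is given by a linear functional of $W$ that is invariant under translation by $T_0$. Summing over the $q$ translates gives
\begin{equation}\label{eq:first}
\partial_t\Delta(z,0)=0 .
\end{equation}
Lemma~\ref{l:compare}(b) with $h=\max(d(z),r)$, followed by Lemma~\ref{l:mass}(b), gives
\begin{equation}\label{eq:Lzt}
L(z,t)^2\le32\mu\max(d(z),r)\qquad(z\in\C,\ |t|\le r).
\end{equation}
Since $F_T(z_0;V)\le\mu$ by Lemma~\ref{l:mass}(a), it is enough to show that $F_T(z_0;\cdot)$ changes by at most $C\mu\alpha^2$ for each $z_0$. Put $d=d(z_0)$.

Suppose $d\le4r$. By \eqref{eq:Lzt}, $|\Delta(z,t)|\le C$ for $|z-z_0|\le r$ and $|t|\le r$. Use \eqref{eq:first} and Cauchy's estimates. As $t$ goes from $0$ to $\alpha r$, the value $\Delta(z_0,t)$ changes by at most $C\alpha^2$, and $\partial_z\Delta(z_0,t)$, which is bounded by $C/r$, changes by at most $C\alpha^2/r$. As $g$ is Lipschitz on bounded sets, $F_T$ changes by at most $C\alpha^2/(rT^2)=C\mu\alpha^2$.

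Suppose $d>4r$. By Lemma~\ref{l:zeros}, $\Delta\notin[-2,2]$ on the bidisk $|z-z_0|<d/2$, $|t|<r$. So $w(z,t)$ has a holomorphic branch there, and $0<\Re w\le C\sqrt{\mu d}$ by \eqref{eq:Lzt}. The Borel--Carath\'eodory inequality gives $|w-w(z_0,0)|\le C\sqrt{\mu d}$ on the bidisk of half the size. Also, $\partial_tw(z,0)=0$ by \eqref{eq:first}. By Cauchy's estimates, the first factor of $F_T$ in \eqref{eq:Fw} is at most $C\sqrt{\mu/d}$ and changes by at most $C\alpha^2\sqrt{\mu/d}$. The second factor is at most $C\sqrt{\mu d}$ and changes by at most $C\alpha^2\sqrt{\mu d}$. The product changes by at most $C\mu\alpha^2$.
\end{proof}

\section{Convergence of Lyapunov Exponents and Spectra}\label{sec:conv}

Let $V\in\LP(T,\eps)$. Discarding finitely many terms of the rate, we assume $T_1\ge1$. From now on, we use the canonical approximants
\[
V_n=\lim_{J\to\infty}\frac1J\sum_{j=0}^{J-1}V(\cdot+jT_n).
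\]
These averages are contractions in $\|\cdot\|_\St$ and converge on every $T_N$-periodic function, so the limit exists. It is $T_n$-periodic, $\|V_n\|_\St\le Q$, and $\|V-V_n\|_\St$ is at most twice the error of any other $T_n$-periodic approximant. For $N\ge n$, the translates of $V_N-V_n$ by $jT_n$, $0\le j<T_N/T_n$, sum to zero, as Theorem~\ref{t:stab} requires. Write
\[
\Sigma=\sigma(H_V),\qquad\Sigma_n=\sigma(H_{V_n}),\qquad M_n=M_{T_n}(V_n).
\]
By Lemma~\ref{l:compare}(a), $L(\cdot\,;V_n)$ converges locally uniformly in the upper half-plane to a positive harmonic function $L(\cdot\,;V)$. Put
\[
\Lambda(\eta)=\sup_{E\in\Sigma}L(E+i\eta;V).
\]

\begin{lemma}\label{l:limit}
There are $c_0\in(0,\frac12]$ and $C_2$ such that the following hold whenever $0<h\le1$ and $4A\|V-V_n\|_\St\le h$.
\begin{enumerate}[\rm(a)]
\item $\Lambda(\eta)^2\le16M_n\eta$ for all $\eta\ge h$.
\item If $\Lambda(\eta)^2\le\mu\eta$ for all $\eta\ge h$, and $\mu hT_n^2\le1$, then $M_n\le C_2\mu$.
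\item For $E\in\Sigma$ and $\eta\ge h$, the function $f(\eta)=L(E+i\eta;V)$ satisfies $\eta f'\ge c_0\min(f,1/T_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:compare}(a) to $V_n$ and $V_N$, and let $N\to\infty$. This shows that for $\Im z\ge h$, replacing $V$ by $V_n$ changes $L$ and $\partial_\eta L$ by a factor of at most $2$. By \eqref{eq:haus}, $d_{\rm H}(\Sigma,\Sigma_n)\le h$. Now (a) follows from Lemma~\ref{l:mass}(b), and (c) follows from Lemma~\ref{l:descent} and \eqref{eq:harnack}.

For (b), let $r=1/(\mu T_n^2)\ge h$. Given $z$, put $\eta=\max(\dist(z,\Sigma_n),r)$, and choose $E\in\Sigma$ with $|E-\Re z|\le2\eta$. Then
\[
L(z;V_n)\le L(\Re z+i\eta;V_n)\le e^2L(E+i\eta;V_n)\le2e^2\sqrt{\mu\eta},
\]
so Lemma~\ref{l:converse} applies.
\end{proof}

\begin{lemma}\label{l:homog}
If $M:=\sup_nM_n<\infty$ and $T_{n+1}^2\eps_n\to0$, then $\Sigma$ is $\tau$-homogeneous for every $\tau<1$, and $H_V$ has purely absolutely continuous spectrum.
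\end{lemma}

\begin{proof}
Let $S=\bigcup_n\bigcap_{j\ge n}\Sigma_j$, which is contained in $\Sigma$ by \eqref{eq:haus}. Put
\[
a_n=A\sup_{j\ge n}T_{j+1}^2\|V-V_j\|_\St ,
\]
so that $a_n\to0$. Fix $E\in\Sigma$ and a small $\delta>0$, and define $n$ by
\[
\frac2{MT_{n+1}^2}<\delta\le\frac2{MT_n^2}.
\]
We may assume $a_nM\le1$. The bands of $\Sigma_n$ have length at least $\delta$ by Lemma~\ref{l:mass}(c), and $\dist(E,\Sigma_n)\le a_nT_{n+1}^{-2}\le a_nM\delta$. Hence
\[
|B_\delta(E)\cap\Sigma_n|\ge(1-a_nM)\delta .
\]

Let $j\ge n$, and regard $V_j$ as $T_{j+1}$-periodic. At a point of $\Sigma_j\setminus\Sigma_{j+1}$, the discriminant of some convex combination of $V_j$ and $V_{j+1}$ equals $\pm2$. By Lemma~\ref{l:zeros}, this point lies within $2a_nT_{j+1}^{-2}\le\delta$ of a band edge of $V_j$. Each band has $\nu$-mass $1/T_{j+1}$, so by Lemma~\ref{l:mass}(d) the number of edges in $B_{2\delta}(E)$ is at most
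\[
2+CT_{j+1}\sqrt{M\delta}\le C'T_{j+1}\sqrt{M\delta}.
\]
Therefore
\[
\sum_{j\ge n}|B_\delta(E)\cap\Sigma_j\setminus\Sigma_{j+1}|\le Ca_n\sqrt{M\delta}\sum_{j\ge n}\frac1{T_{j+1}}\le Ca_nM\delta .
\]
We conclude that
\begin{equation}\label{eq:S}
|B_\delta(E)\cap S|\ge(1-Ca_nM)\delta\qquad(E\in\Sigma).
\end{equation}
Since $n\to\infty$ as $\delta\to0$, independently of $E$, the first claim follows.

For the second, we use \cite[Theorem~1.1(a)]{PR}: if a Herglotz function has purely imaginary boundary values almost everywhere on a Borel set $S$, then the singular part of its representing measure is carried by the set of $E$ at which $|B_\delta(E)\cap S|/\delta\to0$.

Fix $x\in\R$, and let $G_n(z)$ and $G(z)$ be the diagonal Green functions of $H_{V_n}$ and $H_V$ at $x$. These are Herglotz functions, and $G_n\to G$ in the upper half-plane by continuity of the Weyl functions. The bounded functions $\arg G_n(\cdot+i0)$ therefore converge weak-$*$ to $\arg G(\cdot+i0)$. They equal $\pi/2$ almost everywhere on $\Sigma_n$, so $\arg G(\cdot+i0)=\pi/2$ almost everywhere on $S$. The measure representing $G$ is carried by $\Sigma$, so it is absolutely continuous by \eqref{eq:S}. It is equivalent to the spectral measure of $(H_V-i)^{-1}\delta_x$, and these vectors, $x\in\R$, span a dense subspace.
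\end{proof}

\section{Admissible Rates}\label{sec:rates}

We use \eqref{eq:ode}, and the word admissible, for any positive nonincreasing step function $P$ whose jumps accumulate only at $0$. Solutions exist on $(0,\infty)$ and are determined by their value at one point. Given a solution $\lambda$, put
\[
m=\lambda^2/\eta,\qquad\xi=P\lambda,\qquad\Psi(\xi)=1-1/\phi(\xi).
\]
A dot will denote the derivative with respect to $s=\log(1/\eta)$. Then
\begin{equation}\label{eq:flow}
\frac{\dot m}m=\Psi(\xi),\qquad -\dot\lambda=\frac\lambda{2\phi(\xi)}\le\frac1{2P},\qquad c\min(1,\xi^4)\le\Psi(\xi)\le\frac{\xi^4}4 .
\end{equation}
In particular, $m$ increases as $\eta$ decreases, and
\begin{equation}\label{eq:slow}
\xi(\eta')\ge\sqrt{\eta'/\eta}\;\xi(\eta)\qquad(\eta'\le\eta).
\end{equation}
Admissibility means that $m$ is bounded for every solution.

\begin{lemma}\label{l:ode}\hfill
\begin{enumerate}[\rm(a)]
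\item If $P$ is admissible and $\tilde P(\eta)\le P(a\eta)$ for some $a>0$ and all small $\eta$, then $\tilde P$ is admissible.
\item If $P$ comes from a rate and $m$ is bounded for one solution, then $R_1<\infty$.
\item If $m$ is unbounded for the solution $\lambda$, and $\tilde\lambda>\lambda$ is another solution, then $P\tilde\lambda$ is unbounded as $\eta\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equation is invariant under dilations of $\eta$, so we may take $a=1$. Decreasing $P$ makes solutions decay faster as $\eta\downarrow0$.

(b) We have $\int^\infty\Psi(\xi)\,ds<\infty$. By \eqref{eq:slow} this forces $\xi\to0$, and hence $\int^\infty\xi^4\,ds<\infty$. Since $\xi^4=P^4m^2\eta^2$ and $m$ is increasing in $s$, it follows that
\[
\infty>\int_0^{\eps_1}2P^4\eta\,d\eta\ge\sum_j(T_{j+1}^4-T_j^4)\eps_j^2\ge\tfrac{15}{16}R_1 .
\]

(c) The function $r=\log(\tilde\lambda/\lambda)>0$ satisfies $2\dot r=1/\phi(\xi)-1/\phi(e^r\xi)\ge0$. If $e^r\xi$ is bounded, then $\dot r\ge c'(e^{4r}-1)\xi^4$ for some $c'>0$. Dividing by $e^{4r}-1$ and integrating gives $\int^\infty\xi^4\,ds<\infty$. By \eqref{eq:flow}, $m$ is then bounded, a contradiction.
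\end{proof}

\begin{lemma}\label{l:series}
The implications \eqref{eq:series} hold.
\end{lemma}

\begin{proof}
Observe that
\begin{equation}\label{eq:geom}
\frac1{P(\eta)}\le\sum_{n:\,\eps_n\le\eta}\frac1{T_n}\le\frac2{P(\eta)}.
\end{equation}
Suppose $m\to\infty$ for some solution. By \eqref{eq:flow}, $-\frac d{ds}m^{-2}\le\frac12P^4\eta^2$, so
\[
m(\eps_n)^{-2}\le\frac12\int_0^{\eps_n}P^4\eta\,d\eta\le R_n .
\]
On the other hand, $\phi(\xi)\le1+\xi$ gives $\Psi(\xi)/P\le\lambda/\phi(\xi)=-2\dot\lambda$. Hence, by \eqref{eq:geom},
\[
\sum_n\frac1{T_n}\log\frac{m(\eps_n)}{m(\eps_1)}\le\int_{\log(1/\eps_1)}^\infty\frac{2\Psi(\xi)}P\,ds\le4\lambda(\eps_1).
\]
Thus $\sum T_n^{-1}\log_+(1/R_n)<\infty$, which proves the first implication.

If $\sum T_n^{-1}\log(1/\eps_n)<\infty$, then $\int^\infty ds/P<\infty$ by \eqref{eq:geom}. By \eqref{eq:flow}, a solution with $\lambda(\eps_1)$ large stays bounded away from zero, so the rate is not admissible. The necessity of $R_1<\infty$ is Lemma~\ref{l:ode}(b).
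\end{proof}

\section{Proof of Theorem \ref{t:main}(a)}\label{sec:suff}

We show that a small multiple of a solution of \eqref{eq:ode} dominates $\Lambda$. The strategy is as follows:
\begin{itemize}
\item At scales where $\xi$ is large, use Lemma~\ref{l:limit}(c) to make $\Lambda$ decrease.
\item At scales where $\xi$ is bounded, use Theorem~\ref{t:stab} to control the effective mass.
\item Use Lemma~\ref{l:limit}(a),(b) to pass between the two regimes. The constant lost in doing so is absorbed by the growth of $m$ in the first regime.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(a)}]
We keep the notation of Section~\ref{sec:conv}. Fix $\beta\in(0,\frac12]$ with $C_2\sqrt\beta\le\frac1{32}$, and put $Y=1/(c_0\sqrt\beta)$. By \eqref{eq:flow}, there is $c_1>0$ such that
\[
\Psi(\xi/\sqrt2)\log2\ge c_1\xi^4\qquad(0\le\xi\le Y).
\]
Choose $\kappa>0$ so small that, with $b=\kappa^2/32$,
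\[
\kappa\le c_0,\qquad\kappa Y\le\sqrt\beta,\qquad bY^2\le\tfrac14,\qquad C_1b^2\le\min(c_1,Y^{-4}).
\]

Choose $B$ with $4A\|V-V_n\|_\St\le B\eps_n$ for all $n$. For $k\ge0$, put $\eta_k=\beta^k$, and let $n(k)$ be the least $n$ with $B\eps_n\le\eta_k$. Write
\[
U_k=V_{n(k)},\qquad P_k=T_{n(k)},\qquad N_k=M_{n(k)}.
\]
Lemma~\ref{l:limit} then applies with $n=n(k)$ and any $h\in[\eta_k,1]$.

Let $\tilde P=P_{k+1}$ on $[\eta_{k+1},\eta_k)$. There $\tilde P(\eta)\le P(\beta\eta/B)$, so $\tilde P$ is admissible by Lemma~\ref{l:ode}(a). Let $\lambda$ solve \eqref{eq:ode} on $(0,1]$ with $\tilde P$ in place of $P$, and with $\lambda(1)$ so large that $b\lambda(1)^2\ge\max(1,N_0)$. Extend it by $\lambda(\eta)=\lambda(1)\sqrt\eta$ for $\eta\ge1$. Put
\[
\lambda_k=\lambda(\eta_k),\qquad m_k=m(\eta_k),\qquad\xi_k=P_{k+1}\lambda_k .
\]
We prove the following two statements by induction on $k$:
\begin{enumerate}
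\item[$(\mathrm I_k)$] $\Lambda(\eta)\le\kappa\lambda(\eta)$ for all $\eta\ge\eta_k$;
\item[$(\mathrm{II}_k)$] if $P_k\lambda_k\le Y$, then $N_k\le bm_k$.
\end{enumerate}
For $k=0$, they follow from the choice of $\lambda(1)$ and Lemma~\ref{l:limit}(a). Assume them for some $k$.

\medskip
\noindent\textit{Case 1: $\xi_k\le Y$.} Then $N_k\le bm_k$ by $(\mathrm{II}_k)$. Apply Theorem~\ref{t:stab} to $U_k$ and $W=U_{k+1}-U_k$, with $\mu=bm_k\ge1$. Since $A\|W\|_\St\le\eta_k$, we have $\alpha\le b\xi_k^2\le\frac14$. Hence
\[
N_{k+1}\le bm_k(1+C_1b^2\xi_k^4)\le bm_k\min(1+c_1\xi_k^4,\,2).
\]
On $[\eta_k/2,\eta_k)$ we have $\xi\ge\xi_k/\sqrt2$, so \eqref{eq:flow} gives $m_{k+1}\ge m_k(1+c_1\xi_k^4)$. This proves $(\mathrm{II}_{k+1})$. For $\eta_{k+1}\le\eta\le\eta_k$, Lemma~\ref{l:limit}(a) gives $\Lambda(\eta)^2\le32bm_k\eta\le\kappa^2\lambda(\eta)^2$, which proves $(\mathrm I_{k+1})$.

\medskip
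\noindent\textit{Case 2: $\xi_k>Y$.} By \eqref{eq:slow}, $\xi\ge1/c_0\ge2$ throughout $[\eta_{k+1},\eta_k)$. On this interval, the function $\tilde f=\kappa\lambda$ satisfies
\[
\eta\tilde f'\le\frac{\tilde f}{\xi}=\frac\kappa{P_{k+1}},\qquad\text{and hence}\qquad\eta\tilde f'\le c_0\min(\tilde f,1/P_{k+1}).
\]
For $E\in\Sigma$, the function $f(\eta)=L(E+i\eta;V)$ satisfies the reverse inequality by Lemma~\ref{l:limit}(c). So $f-\tilde f$ is nondecreasing in $\eta$ wherever it is positive. Since it is not positive at $\eta_k$, it is nowhere positive on $[\eta_{k+1},\eta_k]$. This proves $(\mathrm I_{k+1})$.

Next, $\Psi(\xi)\ge\frac12$ on this interval, so $m_k\le\sqrt\beta\,m_{k+1}$. Suppose $P_{k+1}\lambda_{k+1}\le Y$. Then $\xi_k\le Y/\sqrt\beta\le1/\kappa$. Take $h=\eta_k$ and $\mu=\kappa^2m_k$. We have $\mu hP_{k+1}^2=\kappa^2\xi_k^2\le1$, and $(\mathrm I_k)$ gives $\Lambda(\eta)^2\le\mu\eta$ for $\eta\ge h$. By Lemma~\ref{l:limit}(b),
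\[
N_{k+1}\le C_2\kappa^2m_k\le C_2\sqrt\beta\,\kappa^2m_{k+1}\le bm_{k+1}.
\]
This proves $(\mathrm{II}_{k+1})$ and completes the induction.

\medskip
Since $\tilde P$ is admissible, $m$ is bounded. So there is $\mu$ with $\Lambda(\eta)^2\le\mu\eta$ for all $\eta>0$. By Lemma~\ref{l:ode}(b), $T_{n+1}^2\eps_n\to0$. Lemma~\ref{l:limit}(b), with $h=B\eps_n$, now gives $M_n\le C_2\mu$ for all large $n$. Each $M_n$ is finite by Lemma~\ref{l:converse}, so Lemma~\ref{l:homog} finishes the proof.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{t:small}]
By Lemma~\ref{l:converse}, there is $\mu\ge1$ with $M_{T_1}(tV_1)\le\mu$ for $|t|\le1$. Put
\[
\alpha_n=2\mu|t|A\,T_{n+1}^2\|V_{n+1}-V_n\|_\St .
\]
Since $R_1<\infty$, for small $t$ we have $\alpha_n\le\frac14$ for all $n$ and $\prod_n(1+C_1\alpha_n^2)\le2$. Theorem~\ref{t:stab} and induction give
\[
M_{T_n}(tV_n)\le\mu\prod_{j<n}(1+C_1\alpha_j^2)\le2\mu .
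\]
Apply Lemma~\ref{l:homog}.
\end{proof}

\section{Proof of Theorem \ref{t:main}(b)}\label{sec:nec}

We make the effective mass at the bottom of the spectrum grow at least as fast as \eqref{eq:ode} predicts. Call a continuous real periodic potential $V$ \emph{normalized} if $\inf\sigma(H_V)=0$. Equivalently, $H_Vu=0$ has a positive periodic solution $u$. For a normalized $T$-periodic $V$, put
\[
y=y_T(V)=\int_0^Tu^2\,dx\int_0^Tu^{-2}\,dx .
\]

\begin{lemma}\label{l:y}
We have $\Delta(-\eps)\ge2+\eps y$ for $\eps>0$. For $0\le\theta\le\pi$, the lowest root of $\Delta=2\cos\theta$ is at most $\theta^2/y$. In particular, the first band lies in $[0,\pi^2/y]$.
\end{lemma}

\begin{proof}
Let $v_x$ solve $H_Vv=0$ with $v(x)=0$ and $v'(x)=1$. A standard formula gives $\Delta'(0)=-\int_0^Tv_x(x+T)\,dx$. Since $v_x(x+T)=u(x)^2\int_0^Tu^{-2}$, this equals $-y$. Thus $\Delta(z)-2=-yz\prod_j(1-z/E_j)$ with all $E_j>0$, and the first claim follows.

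The quadratic form of $H_V$ at $uf$ equals $\int u^2|f'|^2$. For the second claim, use the trial function $uf$ with $f(x)=\exp\big(i\theta\int_0^xu^{-2}\big/\int_0^Tu^{-2}\big)$.
\end{proof}

In the next two lemmas, $V$ is normalized and $T$-periodic, $q\ge2$ is an integer, and $\eps>0$. Each produces a continuous $qT$-periodic $W$ such that $V+W$ is normalized, and we write $y'=y_{qT}(V+W)$.

\begin{lemma}\label{l:smallstep}
There is such a $W$ with $\|W\|_\infty\le\eps$ and
\[
y'\ge q^2y\big(1+c_2\min(1,\eps q^2y)^2\big),
\]
where $0<c_2\le1$.
\end{lemma}

\begin{proof}
Let $E\le4\pi^2/(q^2y)$ be the lowest root of $\Delta=2\cos(2\pi/q)$. Let $uf$ be a nonzero real or imaginary part of a corresponding Floquet solution. Then $f$ is $qT$-periodic and $\sum_{j=0}^{q-1}f(\cdot+jT)=0$. With all integrals taken over $[0,qT]$, this gives $\int fu^2=\int fu^{-2}=0$.

Normalize $f$ by $\int f^2u^2=\int u^2$, so that $\int u^2f'^2=E\int u^2$. Since $f$ has a zero, the Cauchy--Schwarz inequality gives
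\[
\|f\|_\infty\le\int|f'|\le(Eq^2y)^{1/2}\le2\pi .
\]
Put $a=\min(1,\eps q^2y)/(16\pi^3)$, so that $|af|\le\frac12$, and let
\[
\tilde u=u(1+af),\qquad W=-\frac{aEf}{1+af}.
\]
Then $\tilde u>0$, $H_{V+W}\tilde u=0$, and $\|W\|_\infty\le4\pi aE\le\eps$. Finally, $\int\tilde u^2=(1+a^2)\int u^2$ and $\int\tilde u^{-2}\ge\int u^{-2}(1-2af)=\int u^{-2}$.
\end{proof}

\begin{lemma}\label{l:largestep}
Define $\zeta>0$ by $2\cosh\zeta=\Delta(-\eps)$, and suppose $q\zeta\ge1$. There is such a $W$ with $\|W\|_\infty\le C\eps$,
\[
\eps y'\ge ce^{q\zeta},\qquad\text{and}\qquad\sigma(H_{V+W})\subseteq[0,\pi^2/y']\cup[\eps/2,\infty).
\]
\end{lemma}

\begin{proof}
Let $\psi_\pm>0$ be the Floquet solutions at energy $-\eps$, with $\psi_\pm(\cdot+T)=e^{\mp\zeta}\psi_\pm$ and $\psi_-'\psi_+-\psi_-\psi_+'=1$. Put
\[
G=\psi_+\psi_-,\qquad\rho=\tfrac12\log(\psi_-/\psi_+).
\]
Then $G$ is $T$-periodic, $\rho'=1/(2G)$, and $\rho(\cdot+T)=\rho+\zeta$. The kernel of $(H_V+\eps)^{-1}$ is
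\[
\sqrt{G(x)G(x')}\,e^{-|\rho(x)-\rho(x')|}.
\]
Let $\omega$ be the image of the measure $G\,dx$ under $\rho$. It is $\zeta$-periodic, and $(H_V+\eps)^{-1}$ is unitarily equivalent to the operator on $L^2(\omega)$ with kernel $e^{-|t-t'|}$.

This operator has norm $1/\eps$, so Schur's test yields an open interval $I$ of length $\frac18$ with $\omega(I)\ge c/\eps$. Put $D=q\zeta$. Choose a continuous $D$-periodic function $0\le\chi\le1$, supported in $I+D\Z$, with $p:=\int_I\chi\,d\omega\ge c/\eps$. Define
\[
\varphi(t)=\int_\R e^{-|t-t'|}\chi(t')\,d\omega(t'),\qquad\tilde u=\sqrt G\,(\varphi\circ\rho),\qquad W=\eps-(\chi/\varphi)\circ\rho .
\]
Then $\tilde u$ is positive and $qT$-periodic, and $(H_V+\eps)\tilde u=\sqrt G\,(\chi\circ\rho)$. Hence $H_{V+W}\tilde u=0$.

On $I$ we have $\varphi\ge e^{-1/8}p$, so $\|W\|_\infty\le C\eps$. On $I+D/2$ we have $\varphi\le Cpe^{-D/2}$, because $D\ge1$. Consequently, integrating over one period,
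\[
y'=\int\varphi^2\,d\omega\int2\varphi^{-2}\,dt\ge cp^3\cdot p^{-2}e^{D}\ge ce^D/\eps .
\]

It remains to locate the second band. Let $\rho(x_0)$ be the left endpoint of $I$. For $v=\sqrt G\,(f\circ\rho)$ in $H^1_0(x_0,x_0+qT)$, the Liouville change of variables gives
\[
\mathfrak h[v]:=\int\big(|v'|^2+(V+\eps)|v|^2\big)\,dx=\frac12\int\big(|f'|^2+|f|^2\big)\,dt .
\]
Since $f$ vanishes at the left endpoint of $I$,
\[
\int(\eps-W)|v|^2\,dx=\int_I\frac\chi\varphi|f|^2\,d\omega\le e^{1/8}\sup_I|f|^2\le\frac{e^{1/8}}8\int|f'|^2\,dt\le\frac12\mathfrak h[v].
\]
So the form of $H_{V+W}$ at $v$ is at least $\frac12\mathfrak h[v]\ge\frac\eps2\|v\|^2$. These $v$ make up a subspace of codimension one in the form domain of each Floquet operator on $[x_0,x_0+qT]$. By the min-max principle, the second band lies in $[\eps/2,\infty)$. Lemma~\ref{l:y} locates the first.
\end{proof}

We must keep later perturbations from filling the gaps created by Lemma~\ref{l:largestep}. To this end, we first modify the rate.

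\begin{lemma}\label{l:thin}
If $(T,\eps)$ is not admissible, there are a rate $(\tilde T,\tilde\eps)$ and a solution $\tilde\lambda$ of the corresponding equation \eqref{eq:ode} such that:
\begin{enumerate}[\rm(a)]
\item $\tilde\eps_1\le2\eps_1$, and for each $n$ there is $j$ such that $\tilde T_j$ divides $T_n$ and $\tilde\eps_j\le2\eps_n$;
\item $\tilde\eps_{j+1}\le\tilde\eps_j/2$ for all $j$;
\item $\tilde T_{j+1}\tilde\lambda(\tilde\eps_j)\to\infty$ and $\tilde\eps_{j+1}/\tilde\eps_j\to0$ along a common subsequence.
\end{enumerate}
If $R_1=\infty$, then $\tilde\lambda(\tilde\eps_1)$ may be taken arbitrarily small, with $\tilde T_1$ and $\tilde\eps_1$ fixed.
\end{lemma}

\begin{proof}
Round each $\eps_n$ up to the nearest integer power of $2$, called $\hat\eps_n$. The resulting function $\hat P$ is at least $P$, so it is not admissible. By Lemma~\ref{l:ode}(c), it has a solution $\lambda$ with $\hat P\lambda$ unbounded. If $R_1=\infty$, every solution has this property, by Lemma~\ref{l:ode}(b),(c).

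Between jumps, $\hat P\lambda$ increases with $\eta$. So we can choose jump points $t_k$ of $\hat P$, $k\ge1$, with
\[
t_{k+1}<2^{-k}t_k,\qquad\hat P(t_k-)\lambda(t_k)\ge4^k .
\]
Put $\tilde P=\hat P(t_k-)$ on $J_k=[2^{-k}t_k,t_k)$, and $\tilde P=\hat P$ elsewhere. This nonincreasing function takes its values among the $T_n$, jumps only at powers of $2$, and is at most $\hat P$. Its values and jump points form a rate $(\tilde T,\tilde\eps)$ with $\tilde T_1=T_1$ and $\tilde\eps_1=\hat\eps_1$. Part (b) is clear, and (a) follows from $\tilde P(\hat\eps_n)\le T_n$.

Let $\tilde\lambda$ be the solution for $\tilde P$ with $\tilde\lambda(\hat\eps_1)=2\lambda(\hat\eps_1)$, and follow the ratio $\tilde\lambda/\lambda$ as $\eta$ decreases. Outside the intervals $J_k$, the ratio does not decrease as long as it is at least $1$. On $J_k$, by \eqref{eq:flow}, $\tilde\lambda$ drops by at most $k/\hat P(t_k-)\le k4^{-k}\lambda(t_k)$, so the ratio drops by at most $k4^{-k}$. As $\sum k4^{-k}<1$, we get $\tilde\lambda\ge\lambda$ on $(0,\hat\eps_1]$. Now (c) holds along the indices $j$ with $\tilde\eps_j=t_k$.
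\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(b)} and of the second part of Theorem~\ref{t:small}]
By Lemma~\ref{l:ode}(a), multiplying the errors by a constant does not affect admissibility. So it suffices to achieve $\|V-V_n\|_\infty\le C\eps_n$. By Lemma~\ref{l:thin}(a), we may pass to the rate $(\tilde T,\tilde\eps)$ and the solution $\tilde\lambda$, and we drop the tildes.

Define
\[
\Phi(\xi)=\xi\exp\int_0^\xi\frac{\phi(t)-1}t\,dt .
\]
Since $\phi(t)-1\le t^4/4$, and $\phi(t)/t=1+O(t^{-4})$ at infinity,
\begin{equation}\label{eq:Phi}
\xi\le\Phi(\xi)\le\xi e^{\xi^4/16},\qquad c_3\sinh\xi\le\Phi(\xi)\le Ce^\xi .
\end{equation}
Also $\xi\Phi'/\Phi=\phi$, so by \eqref{eq:ode} the quantity $\Phi(T_n\lambda(\eta))^2/\eta$ is constant on the interval where $P=T_n$. Call its value $Y_n$. Writing $\xi=T_n\lambda(\eps_n)$ and $q=T_{n+1}/T_n$, we have
\[
\eps_nY_n=\Phi(\xi)^2,\qquad\eps_nY_{n+1}=\Phi(q\xi)^2 .
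\]

For a large universal constant $K$, we construct normalized $T_n$-periodic $V_n$ such that
\[
y_n:=y_{T_n}(V_n)\ge KY_n,\qquad\|V_{n+1}-V_n\|_\infty\le C\eps_n .
\]
To start, take $V_1=u''/u$ with $u=\exp(a\cos(2\pi x/T_1))$ and $a$ large. If $R_1=\infty$, we may instead make $Y_1$ so small that $V_1=0$ works. Suppose $V_n$ has been constructed, and put $\xi_0=c_2^{1/4}$.

If $q\xi\le\xi_0$, apply Lemma~\ref{l:smallstep} with $\eps=\eps_n$. We have $\eps_nq^2y_n\ge K(q\xi)^2$. Provided $c_2K^2\ge1$, it follows from \eqref{eq:Phi} that
\[
\frac{y_{n+1}}{y_n}\ge q^2\big(1+(q\xi)^4\big)\ge\frac{\Phi(q\xi)^2}{\Phi(\xi)^2}=\frac{Y_{n+1}}{Y_n}.
\]

If $q\xi>\xi_0$, we apply Lemma~\ref{l:largestep} with $\eps=\eps_n$. Put $k=c_3\sqrt K/2$, and take $K$ so large that $k>1$. By Lemma~\ref{l:y} and \eqref{eq:Phi}, $4\sinh^2(\zeta/2)\ge\eps_ny_n\ge4k^2\sinh^2\xi$. That is,
\[
\zeta\ge2\xi+2h(\xi),\qquad h(t):=\operatorname{arsinh}(k\sinh t)-t .
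\]
The function $h$ vanishes at $0$. It is increasing and concave, because $(1+h')^2=k^2(1+\sinh^2t)/(1+k^2\sinh^2t)$ exceeds $1$ and decreases in $t$. Since $q\ge2$,
\[
qh(\xi)\ge qh(\xi_0/q)\ge2h(\xi_0/2)\ge\log K-C .
\]
Thus $e^{q\zeta}\ge cK^2e^{2q\xi}$. For large $K$, this gives $q\zeta\ge1$, so that the lemma applies, and
\[
\eps_ny_{n+1}\ge cK^2e^{2q\xi}\ge K\Phi(q\xi)^2=K\eps_nY_{n+1}.
\]
This completes the construction.

By Lemma~\ref{l:thin}(b), $V_n$ converges uniformly to some $V$, with $\|V-V_n\|_\infty\le C\eps_n$. In particular, $\inf\sigma(H_V)=0$. Along the subsequence from Lemma~\ref{l:thin}(c), we have $q\xi\to\infty$. So eventually Lemma~\ref{l:largestep} is the one used, and $\eps_ny_{n+1}\to\infty$. For these $n$,
\[
\sigma(H_V)\subseteq\big[0,\ \pi^2/y_{n+1}+C\eps_{n+1}\big]\cup\big[\eps_n/2-C\eps_{n+1},\ \infty\big).
\]
Therefore $|B_{\eps_n/4}(0)\cap\sigma(H_V)|=o(\eps_n)$ along the subsequence, and $\sigma(H_V)$ is not homogeneous.

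If $R_1=\infty$, we took $V_1=0$, so $\|V\|_\infty\le C\eps_1$. Multiplying the errors by a small constant at the outset makes this as small as we please.
\end{proof}

\section{The Discrete Setting}\label{sec:discrete}

The same criterion applies to Jacobi matrices
\[
(J\psi)_j=a_{j-1}\psi_{j-1}+b_j\psi_j+a_j\psi_{j+1},\qquad\psi\in\ell^2(\Z),
\]
with bounded real coefficients and $\gamma:=\inf_ja_j>0$.

\begin{theorem}\label{t:jacobi}
Let $(T,\eps)$ be a rate with integer periods. If it is admissible and $\|J-J_n\|=O(\eps_n)$ for $T_n$-periodic Jacobi matrices $J_n$, then $\sigma(J)$ is $\tau$-homogeneous for every $\tau\in(0,1)$, and $J$ has purely absolutely continuous spectrum. If it is not admissible, there is such a $J$, with $a\equiv1$, whose spectrum is not homogeneous.
\end{theorem}

\begin{proof}
For the first claim, treat the pair $(a,b)$ as the potential, with norm $\|a\|_\infty+\|b\|_\infty$, and put $A=2+6/\gamma$. The averages of Section~\ref{sec:conv} preserve the bound $a\ge\gamma$. All complex perturbations used above have norm at most $3/A$, so they keep $|a_j|\ge\gamma/2$. For such coefficients, the discriminant is a polynomial in $z$, holomorphic in $(a,b)$, and invariant under shifts. Both \eqref{eq:haus} and Lemma~\ref{l:zeros} follow from the bound $2\|a-a'\|_\infty+\|b-b'\|_\infty$ on the difference of two operators, or of their Floquet matrices. The mass $M_T$ is finite by Lemma~\ref{l:converse}, since $L$ grows logarithmically. Nothing else in Sections~\ref{sec:floq}--\ref{sec:suff} depends on the form of the operator, once the Green functions in Lemma~\ref{l:homog} are taken to be $\langle\delta_j,(J-z)^{-1}\delta_j\rangle$.

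For the second claim, consider $(H\psi)_j=2\psi_j-\psi_{j+1}-\psi_{j-1}+V_j\psi_j$, so that $2-H$ is a Jacobi matrix with $a\equiv1$. Identify sequences with their piecewise linear interpolants. Then $H\psi=z\psi$ becomes $-\psi''+V\psi\,d\mu=z\psi\,d\mu$, where $\mu$ is counting measure on $\Z$. The form of $H$ becomes $\int|\psi'|^2dx+\int V|\psi|^2d\mu$.

The proofs in Section~\ref{sec:nec} hold for this equation with one change. We replace $dx$ by $d\mu$ in the $L^2$ norm, in all potential terms, in the formula for $\Delta'(0)$, and in the definition of $\omega$. Thus $y=\int u^2\,d\mu\int u^{-2}\,dx$. The trial function in Lemma~\ref{l:y} need not be piecewise linear, but linear interpolation of its values on $\Z$ only lowers its form. Finally, we may discard the first term of the rate and assume $T_1\ge2$. A ground state with values $(R,1,\dots,1)$ over one period has $y\ge R$, which starts the induction.
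\end{proof}

\end{document}
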